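\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ev}{\mathbf E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CD}{\mathcal D}
\newcommand{\Gb}{\mathbb G}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\toindis}{\stackrel{d}{\longrightarrow}}
\newcommand{\toinp}{\stackrel{\Pv}{\longrightarrow}}

\title{First Passage Percolation on Inhomogeneous Random Graphs\\ with Square-Integrable Kernels}
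\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first passage percolation on sparse inhomogeneous random graphs whose edges carry i.i.d.\ non-negative weights with a general law. For every supercritical, irreducible, square-integrable kernel we find the joint limit law of the minimal weight and the hopcount between two uniformly chosen vertices. No boundedness, homogeneity or $X\log X$ condition is needed. The centering sequences are explicit integrals over the Malthusian parameters of truncated kernels. The usual centering of the weight is correct up to a bounded error if and only if the Perron eigenvectors satisfy an $X\log X$ bound. Square-integrability cannot be replaced by any weaker integrability condition: the central limit theorem for the hopcount can then fail, even when the expected degrees are bounded.
\end{abstract}

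\section{Introduction and the main results}\label{sec:intro}

In first passage percolation (FPP) every edge of a graph has a random weight, which is the time a fluid needs to cross it. On a random graph the basic observables are the weight of the lightest path between two typical vertices and the number of edges of that path, called the hopcount.

Kolossv\'ary and Komj\'athy \cite{KK12} studied these quantities on the inhomogeneous random graph (IHRG) of Bollob\'as, Janson and Riordan \cite{BJR}. Their main theorem gives a central limit theorem for the hopcount, jointly with a limit law for the weight. It assumes exponential weights and a bounded, uniformly continuous kernel with constant expected degrees. Later limit theorems on sparse graphs allow more general kernels or weights, but they remain in the Kesten--Stigum regime, where the neighborhood of a vertex grows like its mean.

In this paper we treat all square-integrable kernels, inside and outside that regime, together with general weights. We also show that no weaker integrability condition is sufficient. The model is described in Subsection \ref{sub:model} and the results are stated in Subsection \ref{sub:results}. Subsection \ref{sub:sketch} outlines the proofs, and Subsection \ref{sub:related} compares the results with earlier ones.

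\subsection{The model}\label{sub:model}

A kernel on a probability space $(\CS,\mu)$ is a symmetric measurable function $\kappa\ge0$ on $\CS^2$. It defines the operator $Tf(\xi)=\int\kappa(\xi,\zeta)f(\zeta)\,\dd\mu(\zeta)$. We write $\|\cdot\|$ for both the $L^2$ norm and the operator norm, and put $\la=\|T\|$. The kernel is \emph{irreducible} if $\kappa=0$ a.e.\ on $A\times A^c$ forces $\mu(A)\in\{0,1\}$. It is \emph{quasi-irreducible} if it is irreducible on a set $\CS'$ of positive measure and vanishes outside $\CS'\times\CS'$. If a non-zero $\kappa\in L^2$ is quasi-irreducible, then $T$ is compact and $\la$ is a simple eigenvalue, with an eigenfunction $\phi\ge0$, $\|\phi\|=1$ \cite[Lemma 5.15]{BJR}.

Let $G_n$ be the graph on $[n]=\{1,\dots,n\}$ in which the edges $ij$ are present independently, with probabilities $p_{ij}=p_{ij}(n)$, where $p_{ii}=0$. The edges receive i.i.d.\ weights $X_{ij}$ with law $F$ on $[0,\infty)$. Either $F$ is non-arithmetic, and we put $\Gb=\mathbb R$, or after scaling it has span one, and we put $\Gb=\mathbb Z$. Accordingly, $\Lambda$ is the Lebesgue or the counting measure on $\Gb$.

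\begin{assumption}\label{ass}
\begin{enumerate}[(a)]
\item The kernel $\kappa\in L^2(\mu\times\mu)$ is quasi-irreducible, and $\la F(\{0\})<1<\la$.
\item For each $n$ there is a partition of $\CS$ into cells $I_1,\dots,I_n$ of measure $1/n$ such that the kernel $\kappa_n$, equal to $np_{ij}$ on $I_i\times I_j$, satisfies $\eps_n:=\|\kappa_n-\kappa\|\to0$.
\item If $F$ is concentrated on the odd integers, then $-\la$ is not an eigenvalue of $T$.
\end{enumerate}
\end{assumption}

Part (a) says that the graph is supercritical and that its edges of weight zero are subcritical. In (b) we may first replace $\CS$ by $\CS\times[0,1]$, with $\kappa$ not depending on the new coordinate. Part (c) excludes the parity obstruction in bipartite graphs, and it is void for non-arithmetic weights.

In the model $G(n,\kappa)$ of \cite{BJR}, $\CS$ is a separable metric space. The vertices have types $x_1,\dots,x_n$ whose empirical distribution tends weakly to $\mu$ in probability, and $p_{ij}=\min\{\kappa(x_i,x_j)/n,1\}$ for $i\ne j$.

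\begin{lemma}[The graphs $G(n,\kappa)$]\label{lem:model}
Let $\kappa\in L^2$. Then $G(n,\kappa)$ satisfies Assumption \ref{ass}(b), with $\eps_n\toinp0$, in each of the following cases.
\begin{enumerate}[(i)]
\item The kernel is continuous a.e.\ and $n^{-2}\sum_{i\ne j}\kappa(x_i,x_j)^2\toinp\|\kappa\|^2$. The second condition is automatic if $\kappa$ is bounded.
\item The types are i.i.d.\ with law $\mu$.
\end{enumerate}
\end{lemma}

For random types we apply the results conditionally on the types, along subsequences on which $\eps_n\to0$ almost surely. We abbreviate ``with probability tending to one'' by whp, and ``branching process'' by BP.

\subsection{Main results}\label{sub:results}

Let $x,y$ be independent uniform vertices. Let $\CP_n$ be the minimal weight of a path from $x$ to $y$, and let $\CH_n$ be the number of edges of a uniformly chosen path of this weight. Both are infinite if $x$ and $y$ are not connected. Paths of minimal weight are called geodesics.

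For $z>1$ with $zF(\{0\})<1$, let $\alpha(z)>0$ be the number for which
\[
F_z(\dd t)=z e^{-\alpha(z)t}F(\dd t)
\]
is a probability measure. Let $\nu(z)$ and $\sigma^2(z)$ be the mean and variance of $F_z$, and put $\gamma(z)=1/(\alpha(z)\nu(z))$. These functions are smooth. We write $\alpha,\nu,\sigma,\gamma$ for their values at $\la$, and $\beta=\sigma^2/(\alpha\nu^3)$.

The centering is defined by removing the largest rows of $\kappa_n$. Let $T_n$ be the operator of $\kappa_n$. Its norm $\la_n$ is the largest eigenvalue of the matrix $(p_{ij})$. Fix any $\la_*\in(1,\la)$, and for $u\ge0$ put
\[
w_n(\xi)=\max\{1,\|\kappa_n(\xi,\cdot)\|\},\qquad
\la_n(u)=\max\big\{\la_*,\ \|\ind_{\{w_n\le e^u\}}T_n\ind_{\{w_n\le e^u\}}\|\big\}.
\]
The last norm is the largest eigenvalue of $(p_{ij})$ restricted to the vertices $i$ with $n\sum_jp_{ij}^2\le e^{2u}$. Define
\begin{equation}\label{eq:centering}
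a_n=2\int_0^{\frac12\log n}\frac{\dd u}{\alpha(\la_n(u))},\qquad
b_n=2\int_0^{\frac12\log n}\gamma(\la_n(u))\,\dd u ,
\end{equation}
and define the increasing function $m_n$ by
\begin{equation}\label{eq:m}
\int_0^{\log m_n(s)}\frac{\dd u}{\alpha(\la_n(u))}=s,\qquad s\ge0 .
\end{equation}
Thus $m_n(a_n/2)=\sqrt n$. The same definitions applied to $\kappa$ give $w$, $\la(u)$ and $m$.

Let $\Psi$ be the following multi-type BP. The root is born at time $0$ and its type has law $\mu$. The types and birth delays of the children of a type $\xi$ particle form a Poisson process with intensity $\kappa(\xi,\zeta)\mu(\dd\zeta)F(\dd t)$. A particle $v$ has type $\xi_v$, birth time $\tau_v$ and generation $|v|$. Let $\rho$ be the survival probability of $\Psi$.

\begin{theorem}[Hopcount and minimal weight]\label{thm:main}
Under Assumption \ref{ass} the limit
\begin{equation}\label{eq:W}
W=\lim_{k\to\infty}\sum_{|v|=k}\frac{\phi(\xi_v)}{m(\tau_v)}
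\end{equation}
exists in probability. It is finite, and it is a.s.\ positive on survival. Let
\[
L=\frac1\alpha\big(\log\vartheta-\log\hat W^x-\log\hat W^y-X\big),\qquad
\vartheta=\begin{cases}\alpha\nu,&\Gb=\mathbb R,\\ (1-e^{-\alpha})\nu,&\Gb=\mathbb Z,\end{cases}
\]
where $\hat W^x,\hat W^y$ are copies of $W$ conditioned to be positive, $X$ is standard Gumbel, and the three variables are independent. Then $\Pv[\CP_n<\infty]\to\rho^2$ and, with $\Phi$ the standard normal distribution function,
\begin{equation}\label{eq:main}
\sup_{z\in\mathbb R,\ r\in\Gb}\Big|\Pv\Big[\frac{\CH_n-b_n}{\sqrt{\beta\log n}}\le z,\ \CP_n\le r\ \Big|\ \CP_n<\infty\Big]-\Phi(z)\,\Pv[a_n+L\le r]\Big|\to0 .
\end{equation}
In particular, if $F$ is non-arithmetic then, conditioned on $x$ and $y$ being connected,
\[
\Big(\frac{\CH_n-b_n}{\sqrt{\beta\log n}},\ \CP_n-a_n\Big)\toindis(Z,L),
\]
where $Z$ is standard normal and independent of $L$.
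\end{theorem}

If all weights equal one, then $\beta=0$ and \eqref{eq:main} is to be read for $\CP_n$ alone. It then gives the fluctuations of the graph distance. For Exp(1) weights we have $\alpha=\la-1$, $\beta=\gamma=\la/(\la-1)$ and $b_n=a_n+\log n$.

Next we compare $a_n$ and $b_n$ with the usual centering. Let $\phi_n\ge0$ be the normalized leading eigenfunction of $T_n$, and put $\CD_n=\int\phi_n^2\log\phi_n^2\,\dd\mu\ge0$. Let $W^\circ$ be the limit of the martingale $\sum_{|v|=k}\phi(\xi_v)e^{-\alpha\tau_v}$.

\begin{theorem}[The $X\log X$ criterion]\label{thm:KS}
Under Assumption \ref{ass},
\[
a_n=\frac{\log n}{\alpha(\la_n)}+\frac{1+o(1)}{\alpha^2\nu}\,\CD_n+O(1),\qquad
b_n=\gamma(\la_n)\log n+\frac{\nu-\alpha\sigma^2+o(1)}{\alpha^2\nu^3}\,\CD_n+O(1).
\]
Hence $\CP_n-\log n/\alpha(\la_n)$, conditioned on being finite, is tight if and only if $\CD_n$ is bounded. If $\phi_n^2\log^+\phi_n$ is uniformly integrable, for instance if the $\kappa_n$ are uniformly bounded, then \eqref{eq:main} holds with $\log n/\alpha(\la_n)$, $\gamma(\la_n)\log n$ and $W^\circ$ in place of $a_n$, $b_n$ and $W$.
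\end{theorem}

In general $\la_n$ cannot be replaced by $\la$, even for two types and constant expected degrees. If $\kappa(1,1)=\kappa(2,2)\neq\kappa(1,2)$ and the two types have proportions $\frac12\pm\delta_n$, with $n^{-1/2}\ll\delta_n\ll1$, then $|\la_n-\la|$ is of order $\delta_n^2$. This may be much larger than $1/\log n$. For i.i.d.\ types, however, the centering depends on $\kappa$ and $F$ only.

\begin{theorem}[I.i.d.\ types]\label{thm:iid}
Consider $G(n,\kappa)$ with i.i.d.\ types, under Assumption \ref{ass}(a) and (c). Then Theorem \ref{thm:main} holds with $\la(u)$ in place of $\la_n(u)$ in \eqref{eq:centering}. If $\int\phi^2\log^+\phi\,\dd\mu<\infty$, then \eqref{eq:main} holds with $\alpha^{-1}\log n$, $\gamma\log n$ and $W^\circ$ in place of $a_n$, $b_n$ and $W$. Otherwise $\CP_n-\alpha^{-1}\log n\toinp\infty$.
\end{theorem}

For example, take Exp(1) weights and $\kappa(\xi,\zeta)=\la\phi(\xi)\phi(\zeta)$, where $\int_{\{\phi>e^u\}}\phi^2\,\dd\mu\sim cu^{-\varrho}$ with $0<\varrho<1$. Both centerings then exceed the usual ones by a term of order $(\log n)^{1-\varrho}$. For $\varrho<1/2$ this shift is larger than the fluctuations of the hopcount.

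It is natural to hope that Theorem \ref{thm:main} extends to all irreducible kernels with $1<\|T\|<\infty$. This is false.

\begin{theorem}[Square-integrability is optimal]\label{thm:sharp}
Let $\psi:[0,\infty)\to[0,\infty)$ satisfy $\psi(z)=o(z^2)$ as $z\to\infty$. There is an a.e.\ continuous kernel $\kappa\ge5$ on $[0,1]$, equipped with the Lebesgue measure, such that
\[
\iint\psi(\kappa)<\infty,\qquad \sup_\xi\int\kappa(\xi,\zeta)\,\dd\zeta\le11,
\]
and the following holds for i.i.d.\ types and $\mathrm{Exp}(1)$ weights. There is no real sequence $b_n$ for which $(\CH_n-b_n)/\sqrt{\log n}$, conditioned on being finite, is tight.
\end{theorem}

\subsection{Sketch of proofs}\label{sub:sketch}

We let fluid flow from $x$ and from $y$ until each flow has reached about $\sqrt n$ vertices. Each flow is compared with a BP whose mean operator is $T_n$.

Without an $X\log X$ condition the mean size of this BP is dominated by rare particles of large type. We therefore allow at time $s$ only the types with $w_n\le m_n(s)$. After a large time shift this pruning changes nothing with probability close to one, and the pruned process has bounded normalized second moments. The price is that its mean involves products of different truncations of $T_n$.

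The main observation is Lemma \ref{lem:nested}. When a symmetric kernel is enlarged by a layer of Hilbert--Schmidt norm $\delta$, its leading eigenfunction changes on the old types by only $O(\delta^2)$. For a square-integrable kernel these errors are summable over all layers. This reduces the mean to a one-dimensional renewal problem with slowly varying step law, which we solve in Section \ref{sec:BP}.

In Section \ref{sec:embedding} we embed the BPs into the graph and show that cycles affect a negligible part of the flows. The edges that join the two flows are conditionally independent, and Section \ref{sec:connection} finds their Poisson limit. The theorems are proved in Section \ref{sec:proofs}.

\subsection{Related work}\label{sub:related}

For exponential weights the Erd\H os--R\'enyi graph was treated by Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH11}, and the IHRG in \cite{KK12}. The journal version \cite{KK15} of the latter paper also allows non-constant expected degrees, still with exponential weights.

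Weights with a density were treated in \cite{BHH17}, for the configuration model and, in the arXiv version, for rank-1 kernels. That paper assumes a uniform $X^2\log X$ condition on the degrees, and the form of our limit $L$ and of the constants $\beta,\gamma$ already appears there. For rank-1 kernels Theorem \ref{thm:main} needs only the second moment.

Daly, Schulte and Shneer \cite{DSS} allow general non-negative weights on the Erd\H os--R\'enyi graph, and Ma and Maillard \cite{MM} allow signed weights on the same graph. It is asked in \cite{DSS} whether the results on inhomogeneous graphs extend to general weights without stronger moment assumptions. Theorem \ref{thm:main} answers this for the minimal weight and its hopcount. We do not study the further near-optimal paths considered in those papers. Fluctuations of graph distances in the configuration model and in rank-1 models were found in \cite{HHM,EHH}, under moment conditions of order larger than two.

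Three neighboring regimes lie outside our results. Dey and Kim \cite{DK} recently obtained mean-field limits for Weibull weights and kernels with constant row sums, where the effective degrees diverge. For degrees of infinite variance see \cite{BHK}, and for critical zero-weight edges see \cite{BDH}.

Several of our tools are borrowed. The scheme of two flows, thinning and a Poisson limit for the collision edges comes from \cite{NR,BHH11,KK12,BHH17}. The function $m$ is a Seneta--Heyde norming \cite{Seneta,Heyde}; for single-type processes with birth times see \cite{Cohn,BK}. Truncating offspring at the size of the population is a classical device, see \cite{AH}. What we add is the control of this truncation for general, $n$-dependent kernels, including the generations of the particles, and the counterexample of Theorem \ref{thm:sharp}.

\section{Multi-type branching processes}\label{sec:BP}

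We define a BP $\Psi_n$ adapted to $G_n$. A particle with type in $I_i$ has \emph{label} $i$. Independently for each $j$, it has one child with label $j$ with probability $p_{ij}$, and none otherwise. The type of this child has law $\mu(\cdot\,|\,I_j)$, and its birth delay is independent with law $F$. The root is born at time $0$ and its type has law $\mu$.

We use two properties of the offspring of a type $\xi$ particle. Its mean measure is $\kappa_n(\xi,\zeta)\mu(\dd\zeta)F(\dd t)$, and a sum $\sum_cY_c$ of a function of the children has variance at most $\Ev\sum_cY_c^2$. Both also hold for Poisson offspring. Hence the lemmas of this section also apply to the constant sequence $\kappa_n=\kappa$, $\Psi_n=\Psi$. Throughout, $n$ is large and the constants $C$ do not depend on $n$.

\subsection{Truncated kernels}

Since $\|w_n-w\|\le\eps_n$, the functions $w_n^2$ and $\kappa_n^2$ are uniformly integrable. In particular, for the step kernels of $G_n$,
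\begin{equation}\label{eq:max}
\sup w_n=o(\sqrt n),\qquad \max_{i,j}p_{ij}\to0 .
\end{equation}
By the Cauchy--Schwarz inequality, for all $f$ and $A\subset\CS$,
\begin{equation}\label{eq:CS}
|T_nf|\le\|f\|\,w_n,\qquad \|T_n\ind_A\|=\|\ind_AT_n\|\le\|\ind_Aw_n\| .
\end{equation}

Fix $\la^*>\la$ with $\la^*F(\{0\})<1$. Put $T_A=\ind_AT_n\ind_A$ and call $A$ \emph{good} if $\|T_A-T\|\le\delta_0$. We choose $\delta_0>0$ so small that every good set has the following properties. The norm $\la_A=\|T_A\|$ lies in $(\la_*,\la^*)$ and is a simple eigenvalue. The rest of the spectrum lies below $\la-3\delta_0$. The normalized eigenfunction $\phi_A\ge0$ satisfies $\|\phi_A-\phi\|\le C\|T_A-T\|\le1/4$. Note that $\phi_A\le w_n$ by \eqref{eq:CS}.

\begin{lemma}[Adding a layer of types]\label{lem:nested}
Let $A\subset B$ be good and put $\delta=\|\ind_{B\setminus A}w_n\|$. Then
\[
\|\ind_A\phi_B-\phi_A\|\le C\delta^2,\qquad
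\la_B-\la_A=(\la_B+O(\delta))\,\|\ind_{B\setminus A}\phi_B\|^2 .
\]
\end{lemma}

\begin{proof}
Let $f=\ind_A\phi_B$ and $g=\ind_{B\setminus A}\phi_B$, so that $\|g\|\le\delta$. On $A$ the eigenvalue equation reads
\begin{equation}\label{eq:eig}
(\la_B-T_A)f=\ind_AT_ng,
\end{equation}
and the right side has norm at most $\delta\|g\|$ by \eqref{eq:CS}. Write $f=c\phi_A+f^\perp$ with $f^\perp$ orthogonal to $\phi_A$. Here $c=\langle\phi_A,\phi_B\rangle\ge1/2$. The spectral gap gives $\|f^\perp\|\le C\delta\|g\|$. Hence $0\le 1-c\le1-c^2=\|g\|^2+\|f^\perp\|^2\le C\delta^2$, which proves the first claim.

Now take the inner product of \eqref{eq:eig} with $f$. On the left we get $(\la_B-\la_A)c^2+O(\delta^2\|g\|^2)$. On the right, by symmetry, we get
\[
\langle g,T_nf\rangle=\la_B\|g\|^2-\langle g,T_ng\rangle=(\la_B+O(\delta))\|g\|^2 .
\]
This proves the second claim.
\end{proof}

Let $A_s=\{w_n\le m_n(s)\}$. Let $\alpha_s,\nu_s,\sigma_s$ be the values of $\alpha(\cdot),\nu(\cdot),\sigma(\cdot)$ at $\la_n(\log m_n(s))$. The function $s\mapsto\alpha_s$ is non-decreasing and right-continuous, with values between $\alpha_*=\alpha(\la_*)$ and $\alpha(\la^*)$, and
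\[
m_n(s)=\exp\int_0^s\alpha_r\,\dd r .
\]
We have $\la_n(u)\to\la(u)$ whenever $\mu(w=e^u)=0$, so $m_n(s)\to m(s)$ for each $s$. Put
\[
\eta(s)=\sup_n\|w_n\ind\{w_n>e^{\alpha_*s}\}\| ,
\]
with $w$ included in the supremum. Then $\eta(s)\downarrow0$ as $s\to\infty$, and $\|T_{A_s}-T_n\|\le2\eta(s)$. So there is a $K_0$ such that $A_s$ is good for $s\ge K_0$ and large $n$. For such $s$, the operator $Q_s=T_{A_s}/\la_{A_s}$ is a positivity preserving contraction.

\begin{lemma}[Products of truncations]\label{lem:product}
For all $k\geq1$ and $K_0\le s_0\le\dots\le s_{k-1}$,
\[
\|Q_{s_0}\cdots Q_{s_{k-1}}\phi-\phi\|\le C(\eta(s_0)+\eps_n).
\]
\end{lemma}

\begin{proof}
Put $s_k=s_{k-1}$ and abbreviate $\phi_{A_{s_j}}$ by $\phi^j$. Then $Q_{s_j}\phi^{j+1}-\phi^j=Q_{s_j}(\ind_{A_{s_j}}\phi^{j+1}-\phi^j)$. Telescoping and Lemma \ref{lem:nested} give
\[
\|Q_{s_0}\cdots Q_{s_{k-1}}\phi^k-\phi^0\|\le C\sum_{j<k}\|\ind_{A_{s_{j+1}}\setminus A_{s_j}}w_n\|^2\le C\eta(s_0)^2 .
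\]
Both $\phi^0$ and $\phi^k$ are within $C(\eta(s_0)+\eps_n)$ of $\phi$.
\end{proof}

\subsection{Pruning}

Let $K\in\Gb$, $K\ge K_0$. The \emph{$K$-pruned process} is obtained from $\Psi_n$ by adding $K$ to all birth times and then deleting particles, together with their descendants. We delete the root if its type is outside $A_K$, and we delete a child of $v$ if its type is outside $A_{\tau_v}$. Every remaining particle satisfies $w_n(\xi_v)\le m_n(\tau_v)$.

Let $(S_k)_{k\ge0}$ be the Markov chain whose jump from $s$ has law $\la_{A_s}e^{-\alpha_st}F(\dd t)$. We write $\Pv_s,\Ev_s$ when $S_0=s$. The jumps have uniformly exponential tails, and for some fixed $\delta>0$ each exceeds $\delta$ with conditional probability at least $\delta$. Therefore
\begin{equation}\label{eq:renewalbound}
\sup_{s,r}\Ev_s\#\{k:S_k\in[r,r+1]\}\le C,\qquad \Ev_s\sum_km_n(S_k)\ind\{S_k\le r\}\le Cm_n(r).
\end{equation}
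Put
\[
R_k=Q_{S_0}\cdots Q_{S_{k-1}},\qquad
\Delta_k=\sum_{j<k}\int_{S_j}^{S_{j+1}}(\alpha_r-\alpha_{S_j})\,\dd r\ge0,
\]
with $R_0=\ind_{A_{S_0}}$. Consider a particle of the pruned process with type $\xi$ and birth time $s$. Summing over its descendants $v$ that are $k$ generations later, we have the many-to-one formula
\begin{equation}\label{eq:m21}
\Ev\sum_vf(\xi_v,\tau_v)=\Ev_s\Big[\frac{m_n(S_k)}{m_n(s)}\,e^{-\Delta_k}\,\big(R_kf(\cdot,S_k)\big)(\xi)\Big].
\end{equation}
Indeed, the left side is the integral of $T_{A_{s_0}}\cdots T_{A_{s_{k-1}}}f(\cdot,s_k)$ over i.i.d.\ increments $s_{j+1}-s_j$ with law $F$. Changing their law to that of the chain produces the factor $\exp\sum_{j<k}\alpha_{S_j}(S_{j+1}-S_j)=e^{-\Delta_k}m_n(S_k)/m_n(s)$.

Every $\Delta_k$ is at most $\Delta^*=\sum_{j\ge0}(S_{j+1}-S_j)(\alpha_{S_{j+1}}-\alpha_{S_j})$. By \eqref{eq:renewalbound} and the exponential tails, the jump that crosses a given level has bounded mean. So
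\begin{equation}\label{eq:Delta}
\Ev_s\Delta^*=\int_{(s,\infty)}\Ev_s\sum_j(S_{j+1}-S_j)\ind\{S_j<r\le S_{j+1}\}\,\dd\alpha_r\le C(\alpha(\la_n)-\alpha_s)\le C\eta(s).
\end{equation}

\begin{lemma}[Moments of the pruned process]\label{lem:moments}
The following hold in the $K$-pruned process for $r\ge K$, with $C$ independent of $K$.
\begin{enumerate}[(a)]
\item For $f\ge0$ we have $\Ev\sum_{\tau_v\le r}f(\xi_v)\le Cm_n(r)\int_{A_r}w_nf\,\dd\mu$.
\item The types of the strict descendants, born by time $r$, of a particle with type $\xi$ and birth time $s$ have mean density at most
\[
C\,\frac{m_n(r)}{m_n(s)}\,\big(\kappa_n(\xi,\zeta)+w_n(\xi)w_n(\zeta)\big)
\]
with respect to $\mu(\dd\zeta)$.
\item The expectation $\Ev\sum_{\tau_v\ge r}w_n(\xi_v)^2/m_n(\tau_v)^2$ is at most $C$, and it tends to $0$ as $r\to\infty$, uniformly in $n$.
\item The probability that any particle is ever deleted is at most $C\eta(K)^2$.
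\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:CS} and contractivity, $R_k^*1\le w_n$ for all $k$. Moreover the kernel of $R_k$ is at most $\kappa_n$ for $k=1$, and at most $w_n(\xi)w_n(\zeta)$ for $k\ge2$. So (a) and (b) follow from \eqref{eq:m21} and \eqref{eq:renewalbound}.

For (c), apply (a) on consecutive unit intervals. As $m_n$ grows geometrically, the expectation is at most
\[
C\int w_n^3\sum_{j\ge0}\frac{\ind\{w_n\le m_n(r+j+1)\}}{m_n(r+j)}\,\dd\mu\le C\int w_n^2\min\Big\{1,\frac{w_n}{m_n(r)}\Big\}\dd\mu .
\]
The claim follows from the uniform integrability of $w_n^2$.

For (d), the root is deleted with probability at most $\eta(K)^2$. By (a) and $T_nw_n\le Cw_n$, the expected number of deleted children of remaining particles is at most
\[
C\sum_{r\in K+\mathbb N_0}m_n(r)\langle w_n,T_n\ind_{A_r^c}\rangle
\le C\int w_n\sum_{r\in K+\mathbb N_0}m_n(r)\ind\{m_n(r)<w_n\}\,\dd\mu\le C\eta(K)^2 .\qedhere
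\]
\end{proof}

By (a) and (d), the processes $\Psi_n$ and $\Psi$ a.s.\ have finitely many births in finite time. By (d), it suffices to prove statements on tightness or convergence in probability for the $K$-pruned process, for each fixed large $K$. The time shift changes $m_n$ only by a factor depending on $K$. We use this reduction repeatedly.

\subsection{Types, birth times and generations}

Let $\chi(v)$ be a function of $(\xi_v,\tau_v,|v|)$ with $|\chi(v)|\le M\ind\{\tau_v\le t+M\}/m_n(t)$. In the pruned process, let $\bar\chi(v)$ be the expected sum of $\chi$ over $v$ and its descendants, given $(\xi_v,\tau_v,|v|)$. By Lemma \ref{lem:moments}(b),
\begin{equation}\label{eq:chibar}
|\bar\chi(v)|\le C_Mw_n(\xi_v)/m_n(\tau_v).
\end{equation}
Let $\CF_k$ be the $\sigma$-algebra generated by the generations $0,\dots,k$.

\begin{lemma}[Variance]\label{lem:var}
In the $K$-pruned process, $Y=\sum_v\chi(v)$ satisfies
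\[
\Ev\big(Y-\Ev[Y|\CF_k]\big)^2\le C_M\,\Ev\sum_{|v|>k}\frac{w_n(\xi_v)^2}{m_n(\tau_v)^2}.
\]
The right side tends to $0$ as $k\to\infty$, uniformly in $n$ and $t$. The same inequality holds for the subtree of any given particle.
\end{lemma}

\begin{proof}
We have $\Ev[Y|\CF_k]=\sum_{|v|<k}\chi(v)+\sum_{|v|=k}\bar\chi(v)$. The increment of this martingale from $k$ to $k+1$ is the conditionally centered sum $\sum_{|v|=k+1}\bar\chi(v)$. Its variance is at most $\Ev\sum_{|v|=k+1}\bar\chi(v)^2$, and \eqref{eq:chibar} gives the inequality.

The terms with $\tau_v\ge r$ contribute little for large $r$, by Lemma \ref{lem:moments}(c). Each other term is at most $1$. Their expected number is at most $m_n(r)\sum_{j>k}\Pv_K[S_j<r]$, which tends to $0$ uniformly in $n$.
\end{proof}

Now let $t=t_n\to\infty$ in $\Gb$, and put $\Gamma(t)=\int_0^t\dd r/\nu_r$. Let $f$ be bounded and measurable, $g$ continuous with compact support, and $h$ bounded and Lipschitz. We consider
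\begin{equation}\label{eq:chi}
\chi(v)=\frac{f(\xi_v)\,g(\tau_v-t)}{m_n(t)}\,h\Big(\frac{|v|-\Gamma(t)}{\sqrt t}\Big),\qquad
c=\frac{\langle f,\phi\rangle}{\nu}\int g(u)e^{\alpha u}\Lambda(\dd u)\ \Ev h(\sigma\nu^{-3/2}Z).
\end{equation}
Let $\bar\chi_{s,j}(\xi)$ be the value of $\bar\chi$ at type $\xi\in A_s$, birth time $s$ and generation $j$. We set it to zero outside $A_s$.

\begin{lemma}[Mean]\label{lem:mean}
For fixed $j$ and fixed $s\in\Gb$ with $s\ge K_0$,
\[
\limsup_{n\to\infty}\|m_n(s)\bar\chi_{s,j}-c\phi\|\le C\eta(s),
\]
where $C$ does not depend on $s$ or $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:m21},
\begin{equation}\label{eq:meansum}
m_n(s)\bar\chi_{s,j}=\Ev_s\sum_{k\ge0}\frac{m_n(S_k)}{m_n(t)}\,e^{-\Delta_k}g(S_k-t)\,h\Big(\frac{j+k-\Gamma(t)}{\sqrt t}\Big)R_kf .
\end{equation}
Fix $M$ so large that the support of $g$ lies in $(-M,M)$, and let $N=\min\{k:S_k\ge t-M\}$. Only indices $k\ge N$ contribute to \eqref{eq:meansum}. The number of steps from $N$ until the chain exceeds $t+M$ has exponential tails, uniformly in $n$.

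\emph{The index $N$.} Let $\mathcal M_k=\sum_{i<k}\big((S_{i+1}-S_i)/\nu_{S_i}-1\big)$, which is a martingale. Since $1/\nu_r$ is a Lipschitz function of $\alpha_r$,
\[
\Gamma(S_N)-\Gamma(s)=N+\mathcal M_N+O(\Delta^*).
\]
The overshoot $S_N-(t-M)$ has uniformly exponential tails, by \eqref{eq:renewalbound}. With \eqref{eq:Delta} we get $N-\Gamma(t)=-\mathcal M_N+O_{\Pv}(1)$. As $\Ev_sN\le Ct$, we have $\mathcal M_N=O_{\Pv}(\sqrt t)$, and so $N/t\toinp1/\nu$.

All but $O_{\Pv}(\sqrt t)$ of the first $N$ steps start above $\sqrt t$. The conditional variances therefore add up to $\sum_{i<N}\sigma_{S_i}^2/\nu_{S_i}^2=t\sigma^2/\nu^3+o_{\Pv}(t)$. The conditional third absolute moments are bounded, so the martingale central limit theorem \cite[Chapter 3]{HH} gives
\begin{equation}\label{eq:CLT}
(N-\Gamma(t))/\sqrt t\toindis\sigma\nu^{-3/2}Z .
\end{equation}

\emph{The steps after $N$.} We may replace the factor $h(\cdot)$ in \eqref{eq:meansum} by $h_N=h((N-\Gamma(t))/\sqrt t)$, at a cost $O(t^{-1/2})$. Uniformly in $r\ge t-M$, we have $Q_r\to Q:=T/\la$ in norm and $\alpha_r\to\alpha$, and the jump law from $r$ tends to $F_\la$ in total variation. Let $\tilde S$ be a random walk from $0$ with step law $F_\la$, and put $\tilde g(u)=e^{\alpha u}g(u)$. The strong Markov property at $N$ gives, in $L^2(\mu)$,
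\begin{equation}\label{eq:split}
m_n(s)\bar\chi_{s,j}=\Ev_s\big[e^{-\Delta_N}h_N\,R_NU(t-S_N)\big]+o(1),\qquad
U(r)=\sum_{k\ge0}\Ev\big[\tilde g(\tilde S_k-r)\big]Q^kf .
\end{equation}

To find the limit of $U$, consider $u_r(z)=\sum_kz^k\,\Ev\tilde g(\tilde S_k-r)$ for $z\in[-1,1]$. These functions are uniformly bounded. Let $r\to\infty$ in $\Gb$. The key renewal theorem \cite[Section XI.1]{Feller} gives $u_r(1)\to\nu^{-1}\int\tilde g\,\dd\Lambda$. For $|z|<1$, dominated convergence gives $u_r(z)\to0$. Unless $F$ is concentrated on the odd integers, the support of $F*F$ also generates $\Gb$ as a closed group. Then the even and the odd terms of $u_r(1)$ have the same limit, by the renewal theorem for the two-step walk, and so $u_r(-1)\to0$. In the remaining case $-1$ is not in the spectrum of $Q$, by Assumption \ref{ass}(c). By the spectral theorem, $U(r)=u_r(Q)f$ is bounded and
\[
U(r)\to c_0\phi\ \text{ in }L^2,\qquad c_0=\langle f,\phi\rangle\,\nu^{-1}\int\tilde g\,\dd\Lambda .
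\]

\emph{Conclusion.} The bound on the overshoot shows that $\Ev_s\|U(t-S_N)-c_0\phi\|\to0$ as $M\to\infty$, uniformly in large $n$. So we may replace $U(t-S_N)$ by $c_0\phi$ in \eqref{eq:split}. By Lemma \ref{lem:product} and \eqref{eq:Delta}, replacing $e^{-\Delta_N}R_N\phi$ by $\phi$ costs at most $C(\eta(s)+\eps_n)$. Finally $c_0\Ev_sh_N\to c$ by \eqref{eq:CLT}.
\end{proof}

The offspring laws of a type $\xi$ particle in $\Psi_n$ and in $\Psi$ differ in total variation by at most $w_n(\xi)^2/n+\int|\kappa_n(\xi,\cdot)-\kappa(\xi,\cdot)|\,\dd\mu$. This tends to $0$ in $\mu$-measure, and the types in $\Psi$ have absolutely continuous laws. Hence we can couple the two processes so that, for every fixed $k$, their first $k$ generations agree whp. We use this coupling from now on.

\begin{proposition}[BP asymptotics]\label{prop:LLN}
The limit $W$ in \eqref{eq:W} exists in probability, is finite, and is a.s.\ positive on survival. For $\chi$ and $c$ as in \eqref{eq:chi}, the sum $Y_n=\sum_v\chi(v)$ over the unpruned process $\Psi_n$ satisfies $Y_n\toinp cW$.
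\end{proposition}

\begin{proof}
First let $Y$ be the sum of $\chi$ over the $K$-pruned process. For fixed $k$, the sum $\sum_{|v|<k}\chi(v)$ vanishes whp. By \eqref{eq:m21} and contractivity,
\[
\Ev\sum_{|v|=k}\Big|\bar\chi(v)-\frac{c\,\phi(\xi_v)}{m_n(\tau_v)}\Big|\le\Ev_K\big\|m_n(S_k)\bar\chi_{S_k,k}-c\phi\big\| .
\]
The norm on the right is bounded, by \eqref{eq:chibar}, and the law of $S_k-K$ is at most $(\la^*)^kF^{*k}$. So Lemma \ref{lem:mean} and bounded convergence show that the right side is at most $C\Ev_K\eta(S_k)+o(1)$. Also $\Ev_K\eta(S_k)\to0$ as $k\to\infty$, uniformly in $n$. Together with Lemma \ref{lem:var}, this shows that
\begin{equation}\label{eq:approx}
Y-c\sum_{|v|=k}\phi(\xi_v)/m_n(\tau_v)\toinp0\qquad\text{as $n\to\infty$ and then $k\to\infty$.}
\end{equation}

When nothing is deleted, $Y_n$ equals the pruned sum with $g$ replaced by $g(\cdot-K)$. This replacement multiplies $c$ by $e^{\alpha K}$. Let $W_k$ be the sum in \eqref{eq:W}, and put
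\[
W_k^K=\sum_{|v|=k}\phi(\xi_v)\,e^{\alpha K}/m(\tau_v+K),
\]
both computed in $\Psi$ without the time shift. By the coupling and $m_n\to m$, \eqref{eq:approx} says that $Y_n-cW_k^K$ is small outside an event of probability $C\eta(K)^2$.

On the event that nothing is deleted from $\Psi$, the mean of $W_k^K$ is at most $e^{\alpha K}$, by \eqref{eq:m21}. Furthermore $m(s+K)/m(s)\to e^{\alpha K}$ as $s\to\infty$, and $\min_{|v|=k}\tau_v\to\infty$ a.s. So $W_k^K$ may be replaced by $W_k$. Letting $K\to\infty$, we obtain
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\Pv[|Y_n-cW_k|>\delta]=0\qquad\text{for every }\delta>0 .
\]
Applied to $\Psi_n=\Psi$ with $c\ne0$, this shows that $(W_k)$ is Cauchy in probability. Hence $W$ exists, and $Y_n\toinp cW$ in general.

For positivity take $f=h=1$ and $g\ge0$ with $c>0$. By Lemma \ref{lem:mean}, the pruned sum satisfies $m_n(K)\Ev Y\ge c\langle1,\phi\rangle-C\eta(K)-o(1)$, which is bounded away from zero for a large fixed $K$. Its second moment is bounded, by \eqref{eq:chibar} and Lemma \ref{lem:var}. Since pruning only decreases the sum, the Paley--Zygmund inequality gives $\Pv[W>0]>0$.

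Splitting \eqref{eq:W} at the first generation gives $W=\sum_{|v|=1}e^{-\alpha\tau_v}W_v$, where $W_v$ is the limit for the subtree of $v$. Let $\rho_1(\xi)$ be the probability of $\{W>0\}$ given the type $\xi$ of the root, and let $\rho_2(\xi)\ge\rho_1(\xi)$ be the probability of survival. Both satisfy $T\rho_i=-\log(1-\rho_i)$ a.e. By quasi-irreducibility both are positive a.e.\ on $\CS'$, and they vanish elsewhere. The identity $\langle\rho_1,T\rho_2\rangle=\langle\rho_2,T\rho_1\rangle$ and the strict monotonicity of $-\log(1-z)/z$ now force $\rho_1=\rho_2$ a.e.
\end{proof}

\section{Embedding the BP into the IHRG}\label{sec:embedding}

In this section $M>0$ is fixed and $t=t_n\to\infty$ in $\Gb$, with $m_n(t)=O(\sqrt n)$. Let $B$ be the set of vertices at weighted distance at most $t$ from $x$. For $i\in B$ let $d_i$ be this distance, and let $h_i$ be the least number of edges of a geodesic from $x$ to $i$. For $j\notin B$ define $d'_j$ and $h'_j$ in the same way, starting from $y$ in the induced graph $G_n[B^c]$. If $y\in B$ we put $d'_j=\infty$. A vertex is \emph{regular} if the geodesic in question is unique.

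\subsection{Labeled branching processes}

Let $\Psi_n^x$ and $\Psi_n^y$ be independent copies of $\Psi_n$, and let $x$ and $y$ be the labels of their roots. Go through the particles of $\Psi_n^x$ born by time $t$ in order of birth, taking parents before children. \emph{Keep} the root, and keep any other particle if its parent is kept and its label has not been kept before. When a particle with label $i$ is kept, use its offspring to decide the presence and the weight of each edge $ij$ whose label $j$ has not yet been kept.

Every pair is decided at most once, by fresh randomness with the correct law. The procedure is Dijkstra's algorithm on $G_n$. Thus the kept labels form the set $B$, and the kept particle with label $i$ is born at time $d_i$.

No pair inside $B^c$ has been decided so far. We run the same procedure on $\Psi_n^y$ up to time $t+M$, never keeping a label from $B$. This produces the vertices $j$ with $d'_j\le t+M$. All remaining pairs are then sampled independently.

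\subsection{Thinning the branching process}

\begin{lemma}[Thinning is negligible]\label{lem:thin}
Whp $y\notin B$. Consider the particles of $\Psi_n^x$ born by time $t$ and those of $\Psi_n^y$ born by time $t+M$. All but $o_{\Pv}(m_n(t))$ of them are kept and have a regular label, whose geodesic is the ancestral line of the particle.
\end{lemma}

\begin{proof}
We first count ordered pairs $(v,v')$ of distinct particles of the two processes that have the same label and satisfy $\tau_v\le r$ and $\tau_{v'}\le r'$. We claim that in the pruned processes
\begin{equation}\label{eq:pairs}
\Ev\#\{\text{such pairs}\}\le Cm_n(r)m_n(r')/n .
\end{equation}
For pairs from different processes, Lemma \ref{lem:moments}(a) gives the bound $Cm_n(r)m_n(r')\|w_n\|^2/n$.

For pairs from the same process, let $u$ be the most recent common ancestor. Suppose that $u\ne v,v'$. Then $v$ and $v'$ lie in the subtrees of two different children of $u$. By independence and Lemma \ref{lem:moments}(b), the expected number of such pairs for a given $u$ is at most
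\[
C\,\frac{m_n(r)m_n(r')}{n\,m_n(\tau_u)^2}\int\big(\kappa_n(\xi_u,\zeta)+w_n(\xi_u)w_n(\zeta)\big)^2\dd\mu(\zeta)
\le C\,\frac{m_n(r)m_n(r')}{n}\cdot\frac{w_n(\xi_u)^2}{m_n(\tau_u)^2}.
\]
If $u=v$, then $\kappa_n=0$ on the diagonal cells, so Lemma \ref{lem:moments}(b) gives $Cm_n(r')w_n(\xi_u)^2/(n\,m_n(\tau_u))$. This obeys the same bound because $\tau_u\le r$. The case $u=v'$ is symmetric. Summing over $u$ with Lemma \ref{lem:moments}(c) proves \eqref{eq:pairs}.

Among the particles of both processes born by time $t+M$, call one \emph{repeated} if another one has the same label. By \eqref{eq:pairs} the number of repeated particles is $O_{\Pv}(1)$. Since $m_n(t/2)m_n(t+M)=o(n)$, whp none of them is born by time $t/2$. We work on this event, on which $y\notin B$.

If $u$ is born after $t/2$ and its parent is born by $t/2$, the \emph{family} of $u$ consists of $u$ and its descendants, as far as they are born by time $t+M$. Let $N_u$ be its size. Apply \eqref{eq:chibar} and Lemma \ref{lem:var} to these disjoint subtrees. In the pruned process we get
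\[
\Ev\sum_u\frac{N_u^2}{m_n(t)^2}\le C_{K,M}\,\Ev\sum_{\tau_v>t/2}\frac{w_n(\xi_v)^2}{m_n(\tau_v)^2}\to0,
\]
by Lemma \ref{lem:moments}(c). So the largest family has size $o_{\Pv}(m_n(t))$. Consequently the families that contain a repeated particle have $o_{\Pv}(m_n(t))$ members in total.

Let $v$ be a particle of $\Psi_n^x$, born by time $t$, that is outside these families. Neither $v$ nor any of its ancestors is repeated, so $v$ is kept. Call an edge $ij$ inside $B$ \emph{tight} if $d_j=d_i+X_{ij}$. Geodesics from $x$ use only tight edges. A tight edge was decided by a parent and a child with labels $i$ and $j$, in some order, and both are born by time $t$. Indeed, if $j$ was kept first, then $X_{ij}=0$.

It follows that the tight edges at the label of a non-repeated particle all come from its parent and its children. Hence the tight edges among the vertices with $d_i\le t/2$ form a tree. If $v$ belongs to a family, then the labels of its members born by time $t$ span a tree of tight edges, and only one other tight edge meets this tree. Thus the ancestral line of $v$ is the only geodesic. The same argument applies to $\Psi_n^y$ in $G_n[B^c]$.
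\end{proof}

\section{Connection time}\label{sec:connection}

Take $t=a_n/2$ if $\Gb=\mathbb R$, and $t=\lfloor a_n/2\rfloor$ if $\Gb=\mathbb Z$. Passing to a subsequence, we may assume that $2t-a_n\to\omega$. Then
\begin{equation}\label{eq:scales}
m_n(t)^2/n\to e^{\alpha\omega},\qquad 2\Gamma(t)=b_n+O(1),\qquad t/\log n\to1/(2\alpha).
\end{equation}
The middle relation follows from the substitution $u=\log m_n(r)$ in the integral defining $\Gamma$.

A \emph{collision edge} is an edge $ij$ with $i\in B$, $j\notin B$ and $d'_j<\infty$. We attach to it the point
\[
(E_{ij},Z_{ij})=\Big(d_i+X_{ij}+d'_j-2t,\ \frac{h_i+h'_j+1-2\Gamma(t)}{\sqrt t}\Big).
\]
Let $\Xi_n$ be the resulting point process on $[-\infty,\infty)\times[-\infty,\infty]$. Let $W^x,W^y$ be the independent limits that Proposition \ref{prop:LLN} attaches to $\Psi_n^x,\Psi_n^y$.

\begin{proposition}[Poisson limit of the collision edges]\label{prop:PPP}
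The process $\Xi_n$ converges in distribution, in the vague topology, to a process which given $W^x,W^y$ is Poisson with intensity
\[
e^{\alpha\omega}\,W^xW^y\,\nu^{-1}e^{\alpha u}\Lambda(\dd u)\otimes\mathcal N(0,2\sigma^2/\nu^3).
\]
For each $M$, whp all collision edges with $E_{ij}\le M$ have regular endpoints.
\end{proposition}

\begin{proof}
Let $\CG$ be generated by $x$, $y$, $B$ and the weighted graphs $G_n[B]$ and $G_n[B^c]$. The quantities $d_i,h_i,d'_j,h'_j$ and the regularity of vertices are $\CG$-measurable. The only information that $\CG$ carries about a pair $i\in B$, $j\notin B$ is that it is not an edge of weight at most $t-d_i$. So these pairs are conditionally independent. By \eqref{eq:max}, the pair $ij$ is an edge with weight in $\dd r$ with conditional probability $(1+o(1))p_{ij}\ind\{r>t-d_i\}F(\dd r)$, uniformly in $i$ and $j$.

Let $g\ge0$ be continuous on $[-\infty,\infty)\times[-\infty,\infty]$, with $g(u,z)=0$ for $u\ge M$. Put $\hat g=1-e^{-g}$ and
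\[
\Theta(u,u',z)=\ind\{u\le0\}\int_{(-u,\infty)}\hat g(u+r+u',z)\,F(\dd r).
\]
Then $0\le\Theta\le1$, and $\Theta=0$ for $u'\ge M$. Conditional independence gives
\begin{equation}\label{eq:laplace}
\Ev\big[e^{-\Xi_n(g)}\,\big|\,\CG\big]=e^{-(1+o(1))\mathcal I_n},\qquad
\mathcal I_n=\sum_{i\in B,\,j\notin B}p_{ij}\,\Theta(d_i-t,d'_j-t,Z_{ij}).
\end{equation}
If $v$ and $v'$ are the kept particles with labels $i$ and $j$, then $p_{ij}=\kappa_n(\xi_v,\xi_{v'})/n$. We find the limit of $\mathcal I_n$ in three steps.

First we replace $\kappa_n$ by a function $\kappa'$ that is a finite sum of products $f(\xi)f'(\zeta)$ of bounded functions. Consider all $v\in\Psi_n^x$ and $v'\in\Psi_n^y$ born by time $t+M$. In the pruned processes, independence and Lemma \ref{lem:moments}(a) give
\[
\frac1n\,\Ev\sum_{v,v'}|\kappa_n-\kappa'|(\xi_v,\xi_{v'})\le C_{K,M}\|w_n\|^2\,\|\kappa_n-\kappa'\| .
\]
So the error is small in probability when $\|\kappa-\kappa'\|$ is small.

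Second, $\kappa'$ is bounded and each process has $O_{\Pv}(\sqrt n)$ particles born by time $t+M$. By Lemma \ref{lem:thin} we may therefore sum over all particles instead of the kept ones, and use generations in place of $h_i$ and $h'_j$. The error is $o_{\Pv}(1)$. These two steps also show that the sum of $p_{ij}$ over the pairs with $d'_j\le t+M$ and an irregular endpoint is $o_{\Pv}(1)$. This proves the last claim of the proposition.

Third, by Lemma \ref{lem:moments}(a) the particles born before $t-M'$ contribute little when $M'$ is large. On bounded ranges of $u$, Proposition \ref{prop:LLN} gives the weak convergence, in probability,
\[
\frac1{m_n(t)}\sum_{v\in\Psi_n^x}f(\xi_v)\,\delta_{(\tau_v-t,\ (|v|-\Gamma(t))/\sqrt t)}
\to W^x\langle f,\phi\rangle\,\nu^{-1}e^{\alpha u}\Lambda(\dd u)\otimes\mathcal N(0,\sigma^2/\nu^3),
\]
and the same holds for $\Psi_n^y$. If $\Gb=\mathbb R$, then $\Theta$ is continuous except at countably many values of $u$. If $\Gb=\mathbb Z$, then $u$ and $u'$ are discrete variables. In both cases we may pass to the limit in the double sum.

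Now let $\kappa'\to\kappa$ and use $\langle\phi,T\phi\rangle=\la$. With $Z'\sim\mathcal N(0,2\sigma^2/\nu^3)$ we get
\begin{align*}
\mathcal I_n&\toinp e^{\alpha\omega}W^xW^y\,\frac{\la}{\nu^2}\int F(\dd r)\int_{(-r,0]}\Lambda(\dd u)\int\Lambda(\dd u')\,e^{\alpha(u+u')}\,\Ev\hat g(u+r+u',Z')\\
&=e^{\alpha\omega}W^xW^y\,\frac{\la}{\nu^2}\int re^{-\alpha r}F(\dd r)\int e^{\alpha u}\,\Ev\hat g(u,Z')\,\Lambda(\dd u).
\end{align*}
Since $\la\int re^{-\alpha r}F(\dd r)=\nu$, the Laplace functionals in \eqref{eq:laplace} converge to the required limit.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The statements about $W$ are in Proposition \ref{prop:LLN}. It suffices to prove the rest along the subsequences of Section \ref{sec:connection}.

Suppose that $y\notin B$, which holds whp. The distance from $x$ is non-decreasing along a geodesic, so a geodesic from $x$ to $y$ leaves $B$ exactly once. Hence $\CP_n=2t+\min E_{ij}$. If the minimizing collision edges have regular endpoints, they correspond bijectively to the geodesics from $x$ to $y$. The geodesic through $ij$ then has $h_i+h'_j+1$ edges.

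In the limit process of Proposition \ref{prop:PPP} the second coordinates are i.i.d.\ normal and independent of the first ones. The minimum is unique if $\Gb=\mathbb R$, and it is attained at finitely many points if $\Gb=\mathbb Z$. Also $\nu^{-1}\int_{(-\infty,u]}e^{\alpha u'}\Lambda(\dd u')=e^{\alpha u}/\vartheta$ for $u\in\Gb$. Using \eqref{eq:scales}, we obtain for fixed $z$ and $u\in\Gb$
\begin{equation}\label{eq:uncond}
\begin{split}
\Pv\Big[\frac{\CH_n-b_n}{\sqrt{\beta\log n}}\le z,\ \CP_n\le2t+u\Big]
&\to\Phi(z)\Big(1-\Ev\exp\big(-W^xW^ye^{\alpha(\omega+u)}/\vartheta\big)\Big)\\
&=\rho^2\,\Phi(z)\,\Pv[L\le\omega+u].
\end{split}
\end{equation}
The equality holds because $e^{-X}$ is Exp(1). The same convergence holds without the condition on $\CH_n$ and the factor $\Phi(z)$. Letting $u\to\infty$ gives $\liminf\Pv[\CP_n<\infty]\ge\rho^2$.

For the reverse bound, fix $k$ and run the construction of Section \ref{sec:embedding} in breadth-first order for $k$ generations from each root. Whp these generations agree with those of two independent copies of $\Psi$ and carry distinct labels. If one of the copies dies out before generation $k$, then $x$ and $y$ are not connected. Letting $k\to\infty$ gives $\limsup\Pv[\CP_n<\infty]\le\rho^2$.

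We may now divide \eqref{eq:uncond} by $\Pv[\CP_n<\infty]\to\rho^2$. Monotonicity in $z$ and $u$ makes the convergence uniform, which proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:KS}}

Let $\pi_n(u)=\int\phi_n^2\ind\{w_n>e^u\}\,\dd\mu$. Lemma \ref{lem:nested} with $B=\CS$ gives
\begin{equation}\label{eq:deficit}
\la_n-\la_n(u)=(\la+o(1))\,\pi_n(u)\qquad\text{as }u,n\to\infty .
\end{equation}
By \eqref{eq:max} we have $w_n\le\sqrt n$, so
\[
2\int_0^{\frac12\log n}\pi_n(u)\,\dd u=\int\phi_n^2\log w_n^2\,\dd\mu=\CD_n+O(1).
\]
The last step uses $0\le\phi_n^2\log(w_n^2/\phi_n^2)\le w_n^2$. Differentiating the definition of $\alpha(z)$ gives $\alpha'(z)=1/(z\nu(z))$ and $\nu'(z)=-\sigma^2(z)\alpha'(z)$. Therefore
\[
-\la\,(1/\alpha)'(\la)=\frac1{\alpha^2\nu},\qquad -\la\,\gamma'(\la)=\frac{\nu-\alpha\sigma^2}{\alpha^2\nu^3}.
\]
Inserting \eqref{eq:deficit} into \eqref{eq:centering} proves the two expansions. The tightness criterion then follows from Theorem \ref{thm:main}.

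Suppose that $\phi_n^2\log^+\phi_n$ is uniformly integrable. Then so is $\phi_n^2\log w_n$, and hence $\int_U^\infty\pi_n(u)\,\dd u\to0$ as $U\to\infty$, uniformly in $n$. Since $\la_n(u)\to\la(u)$ for a.e.\ $u$, we obtain
\[
a_n-\frac{\log n}{\alpha(\la_n)}\to2c_\infty,\qquad c_\infty:=\int_0^\infty\Big(\frac1{\alpha(\la(u))}-\frac1\alpha\Big)\dd u<\infty,
\]
and $b_n=\gamma(\la_n)\log n+O(1)$. By \eqref{eq:m} we have $m(s)\sim e^{\alpha(s-c_\infty)}$, so $W=e^{\alpha c_\infty}W^\circ$. The two corrections cancel in $a_n+L$.\qed

\subsection{Approximation of kernels}\label{sub:approx}

\begin{proof}[Proof of Lemma \ref{lem:model}]
The Prokhorov distance between the empirical distribution of the types and $\mu$ tends to $0$. By Strassen's coupling theorem we can therefore couple $\xi\sim\mu$ with a uniform index $\iota_n\in[n]$ so that the distance between $x_{\iota_n}$ and $\xi$ tends to $0$ in probability. Realize $\iota_n$ as a function on $\CS\times[0,1]$, and put $I_i=\{\iota_n=i\}$. For a kernel $g$, let $g^{(n)}$ equal $g(x_i,x_j)\ind\{i\ne j\}$ on $I_i\times I_j$. If $g$ is continuous a.e., then $g^{(n)}\to g$ in measure.

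In case (i) we also have $\|\kappa^{(n)}\|\to\|\kappa\|$, and so $\kappa^{(n)}\to\kappa$ in $L^2$. For bounded $\kappa$ the convergence of the norms follows by bounded convergence. In case (ii), approximate $\kappa$ in $L^2$ by a bounded continuous kernel $g$, and use $\Ev\|\kappa^{(n)}-g^{(n)}\|^2\le\|\kappa-g\|^2$. In both cases $\kappa_n=\min\{\kappa^{(n)},n\}$ has the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}}

Put $\ell=\frac12\log n$. For the first claim it suffices to show that
\begin{equation}\label{eq:iidgoal}
\int_0^\ell|\la_n(u)-\la(u)|\,\dd u\toinp0 .
\end{equation}
For fixed $U$, the ranges $u\le U$ and $u\ge\ell-U$ contribute $o_{\Pv}(1)$, because $\eps_n\toinp0$. So let $U$ be large and $U\le u\le\ell-U$.

We identify step functions with vectors indexed by $[n]$, with the normalized $\ell^2$ norm. Let $z_i=w(x_i)$. Then $\|z-w_n\|\toinp0$. For a bounded kernel this follows by computing a variance. In general, replacing $\kappa$ by $\min\{\kappa,M\}$ changes each of the two vectors by at most $\|(\kappa-M)_+\|$ in root mean square.

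Put $A=\{z\le e^u\}$ and $B=\{w_n\le e^u\}$. Whp $A$, $B$ and $A\cap B$ are good for all $u\ge U$, and then $\la_n(u)=\la_B$. Let $\phi_u$ be the normalized leading eigenfunction of $\kappa$ restricted to $\{w\le e^u\}$, so that $0\le\phi_u\le w\ind\{w\le e^u\}$. We use $f_i=\phi_u(x_i)$ as a test vector for $T_A$.

Given $x_i$ with $z_i\le e^u$, the variance of $(T_nf)_i$ is at most $z_i^2e^{2u}/n$. Its mean differs from $\la(u)f_i$ by at most
\[
\frac{\la z_i}n+e^u\int(\kappa(x_i,\cdot)-n)_+\,\dd\mu\le\frac{\la z_i+e^uz_i^2}{n}\le\frac{Cz_ie^u}{\sqrt n}.
\]
Also $\Ev(\|f\|^2-1)^2\le e^{2u}/n$. Hence
\[
\delta_u:=\|T_Af-\la(u)f\|+\big|\|f\|-1\big|\qquad\text{satisfies}\qquad\Ev\delta_u\le Ce^u/\sqrt n .
\]
All eigenvalues of $T_A$ other than $\la_A$ are at distance at least $2\delta_0$ from $\la(u)$. Expanding $f$ in eigenvectors therefore gives $|\la_A-\la(u)|+\|\phi_A-f\|\le C\delta_u$.

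Now apply Lemma \ref{lem:nested} to $A\cap B\subset A$ and to $A\cap B\subset B$, using $f\le z$ and $\phi_B\le w_n$. We get
\[
|\la_n(u)-\la(u)|\le C\big(\delta_u+\|\ind_{A\setminus B}z\|^2+\|\ind_{B\setminus A}w_n\|^2\big).
\]
The integral of $\Ev\delta_u$ over $u\le\ell-U$ is at most $Ce^{-U}$. The integral of the other two terms is at most
\[
\int\Big(z^2\log^+\frac{w_n}{z}+w_n^2\log^+\frac{z}{w_n}\Big)\dd\mu\le(\|z\|+\|w_n\|)\,\|z-w_n\|\toinp0 .
\]
Letting $U\to\infty$ proves \eqref{eq:iidgoal}.

With the deterministic centering, $a_n-\alpha^{-1}\log n$ increases to $2c_\infty\le\infty$. By \eqref{eq:deficit} for the kernel $\kappa$, the constant $c_\infty$ is finite if and only if $\int\phi^2\log w\,\dd\mu<\infty$. This is equivalent to $\int\phi^2\log^+\phi\,\dd\mu<\infty$. If $c_\infty$ is finite we conclude as in the proof of Theorem \ref{thm:KS}. Otherwise Theorem \ref{thm:main} gives $\CP_n-\alpha^{-1}\log n\toinp\infty$.\qed

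\subsection{Proof of Theorem \ref{thm:sharp}}

The kernel will have the form
\begin{equation}\label{eq:blocks}
\kappa=5+\sum_{k\geq1}\frac{c_k}{|J_k|}\,\ind_{J_k\times J_k},
\end{equation}
where $J_1,J_2,\dots$ are consecutive intervals in $[0,1/2]$ and $c_k\in(5,6)$. Its row integrals are at most $11$. We tune the $k$-th block so that, for one value of $n$, routes through the block compete with routes that avoid it and have many fewer edges.

\emph{Adding one block.} Let $\kappa^0$ be a finite partial sum of \eqref{eq:blocks}, with operator $T^0$ of norm $\la_0\in[5,6)$. Let $O$ be the complement of the intervals used so far. Fix $\la_1\in(\la_0,6)$, and put $\alpha_i=\la_i-1$ and $\eps=\la_1-\la_0$. Let $J\subset O$ be the next interval, of length $n^{-\theta}$, and put $\kappa^1=\kappa^0+\la_1|J|^{-1}\ind_{J\times J}$. Since $T^0\ind_J=5|J|$, the operator $T^1$ of $\kappa^1$ satisfies
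\begin{equation}\label{eq:newnorm}
\|T^1\|\le\la_1+C|J|^{1/2}.
\end{equation}

Construct the graphs $G^0\subset G^1$ of the two kernels from the same types. The graph $G^1$ is obtained by adding an independent Erd\H os--R\'enyi graph on the $J$-vertices, that is, the vertices with type in $J$. Its edge probability is $\min\{1,\la_1/(|J|(n-5))\}$. An edge already present in $G^0$ keeps its weight; the expected number of such duplicates is $O(|J|)$. We use the superscripts $0$ and $1$ for the two graphs.

A Galton--Watson process with Poisson(5) offspring survives with probability greater than $0.99$. So by Theorem \ref{thm:iid} we have $\Pv[\CP^0_n<\infty]>0.98$ for large $n$, and on this event
\begin{equation}\label{eq:base}
\CP_n^0/\log n\toinp1/\alpha_0,\qquad \CH_n^0/\log n\toinp\la_0/\alpha_0 .
\end{equation}
Let $\theta_*=\eps/(\alpha_1+\eps)\in(0,1/2)$. It solves $2\theta/\alpha_0+(1-\theta)/\alpha_1=1/\alpha_0$, and the left side of this equation increases with $\theta$.

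\emph{Routes through $J$ have many edges.} We claim that there are $\theta_0\in(0,\theta_*)$ and $\delta>0$ with the following property, uniformly in $\theta\in[\theta_0,2]$. Whp no path from $x$ to $y$ in $G^1$ visits a $J$-vertex, has weight at most $t=(1/\alpha_0+\delta)\log n$, and has at most $(\la_0/\alpha_0+\delta)\log n$ edges.

On $J$ we have $(T^0)^h1\le\la_0^h$ for all $h\ge0$. Counting paths, the expected number of $J$-vertices within $G^0$-distance $s$ of $x$ is therefore at most $C|J|e^{\alpha_0s}$. So whp both $x$ and $y$ are farther than $s=(\theta_0/\alpha_0-\delta)\log n$ from all $J$-vertices.

Cut a path at its first and last $J$-vertex into three pieces, with $h_1,h_2,h_3$ edges and weights $t_1,t_2,t_3$. By \eqref{eq:newnorm}, for $h_2=O(\log n)$ the expected number of paths with given $h_1,h_2,h_3$ is at most
\[
n^{-1}\la_0^{h_1+h_3}\langle\ind_J,(T^1)^{h_2}\ind_J\rangle\le Cn^{-1-\theta_0}\la_0^{h_1+h_3}\la_1^{h_2}.
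\]
For $q\in(1/\la_0,1)$, the probability that $t_1+t_2+t_3\le t$ and $t_1+t_3\ge2s$ is at most
\[
\Ev\, e^{(q\la_1-1)(t-t_1-t_2-t_3)+q\eps(t_1+t_3-2s)}
=e^{(q\la_1-1)t-2q\eps s}\,(q\la_0)^{-h_1-h_3}(q\la_1)^{-h_2}.
\]
Summing over $h_1,h_2,h_3$ bounds the expected number of such paths by $C(\log n)^3n^{E(q,\theta_0)+O(\delta)}$, where
\[
E(q,\theta)=-1-\theta+\frac{q\la_1-1-2q\eps\theta-\la_0\log q}{\alpha_0}.
\]
We have $E(1,\theta_*)=0$ and $\partial_qE(1,\theta_*)=\eps(1-2\theta_*)/\alpha_0>0$. Choose $q<1$ with $E(q,\theta_*)<0$, then $\theta_0$ close to $\theta_*$, and then $\delta$ small. The exponent is negative, which proves the claim.

\emph{Balancing the two kinds of routes.} Let $p_n(\theta)=\Pv[\CP_n^1<\CP_n^0<\infty]$. For fixed $n$ this is continuous in $\theta$. For $\theta=2$ there is whp no $J$-vertex, so $p_n(2)\to0$.

Now take $\theta=\theta_0$ and a small $\delta'>0$. We apply Proposition \ref{prop:LLN} with $f=\ind_O$, and Lemma \ref{lem:thin}, to $G^0$ at time $(\theta_0/\alpha_0+\delta')\log n$. In the construction of Subsection \ref{sub:approx}, the cells of the vertices with type in $O$ fill $O$ up to a set of measure $o_{\Pv}(1)$, which is negligible by Lemma \ref{lem:moments}(a). Hence, with probability at least $0.98-o(1)$, the $G^0$-balls of this radius around $x$ and $y$ each contain at least $n^{\theta_0+\delta'}$ vertices with type in $O$.

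Given $G^0$ and the set of vertices with type in $O$, each of these is a $J$-vertex independently, with probability at least $n^{-\theta_0}$. So on the above event both balls whp contain a $J$-vertex. The added Erd\H os--R\'enyi graph has $(1+o_{\Pv}(1))n^{1-\theta_0}$ vertices, and its mean degree tends to $\la_1$. By Theorem \ref{thm:main} and symmetry, with probability at least $0.98-o(1)$ it joins these two $J$-vertices by a path of weight at most $((1-\theta_0)/\alpha_1+\delta')\log n$. Since $\theta_0<\theta_*$, for small $\delta'$ the total weight is at most $(1/\alpha_0-\delta')\log n$. With \eqref{eq:base} this gives $p_n(\theta_0)\ge0.94-o(1)$.

Thus for large $n$ there is a $\theta\in[\theta_0,2]$ with $p_n(\theta)=1/2$. On $\{\CP_n^1<\CP_n^0<\infty\}$ the geodesic of $G^1$ visits a $J$-vertex, so the claim applies to it. On $\{\CP_n^1=\CP_n^0<\infty\}$, which has probability at least $0.48$, we have $\CH_n^1=\CH_n^0$ a.s. Using \eqref{eq:base}, for large $n$ we obtain
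\begin{equation}\label{eq:bimodal}
\Pv\Big[\CH_n^1\le\Big(\frac{\la_0}{\alpha_0}+\frac\delta2\Big)\log n\Big]\ge0.4,\qquad
\Pv\Big[\Big(\frac{\la_0}{\alpha_0}+\delta\Big)\log n\le\CH_n^1<\infty\Big]\ge0.4 .
\end{equation}

\emph{Iteration.} Start from the constant kernel $5$ and $n_0=1$. At step $k$ apply the above with $c_k=\la_1$ and $n=n_k>n_{k-1}$, and call the new interval $J_k$. Since $|J_k|\le n_k^{-\theta_0}$, we can take $n_k$ so large that \eqref{eq:bimodal} holds, $\|T^1\|<6$, and
\[
\frac\delta2\sqrt{\log n_k}\ge k,\qquad |J_k|^2\psi\Big(5+\frac{c_k}{|J_k|}\Big)\le2^{-k},\qquad |J_k|\le\frac{2^{-k}}{10\,n_{k-1}} .
\]
The second condition gives $\iint\psi(\kappa)<\infty$. By the third, with probability at least $0.9$ none of the $n_k$ types lies in $\bigcup_{j>k}J_j$. So in $G(n_k,\kappa)$ the hopcount has mass at least $0.3$ on each of two sets of finite values that are at least $k\sqrt{\log n_k}$ apart. No centering can then make it tight on the scale $\sqrt{\log n}$.\qed

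\end{document}
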